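\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,esint}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\newcommand{\bA}{\mathbf A}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[H\"older regularity for vectorial ROF]{Sharp H\"older regularity\\ for planar vector-valued ROF elliptic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that minimizers of the vector-valued Rudin--Osher--Fatemi (ROF) functional in the plane are H\"older continuous wherever the datum is, with the same exponent $\beta\in(0,1)$. The estimate is scale invariant and its constant depends only on $\beta$, not on the number of channels. On rectangles it holds up to the boundary, uniformly in the fidelity parameter. This extends to colour images a theorem of Caselles, Chambolle and Novaga, whose proof relies on comparing level sets of a scalar function. Our argument regularizes the fidelity term near a single point of the target. It localizes the Bernstein technique there by means of a Hardy inequality on the set where the gradient is large.
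\end{abstract}
\maketitle

\section{Introduction and main results}

\subsection{H\"older data in colour image denoising}
Let $\Omega\subset\R^2$ be open, $\lambda>0$ and $f\in L^2_{\rm loc}(\Omega;\R^N)$. We consider the functional
\begin{equation}\label{rof}
\mathcal E(u;U):=\int_U|Du|+\frac\lambda2\int_U|u-f|^2\,dx,\qquad U\subset\Omega,
\end{equation}
where the total variation is computed with the Frobenius norm. For $N=1$ this is the denoising model of Rudin, Osher and Fatemi \cite{ROF}, and for $N>1$ it is the standard version for colour and multichannel images (see \cite{BC}). A map $u\in BV_{\rm loc}(\Omega;\R^N)$ is a \emph{local minimizer} if $\mathcal E(u;U)\le\mathcal E(u+\phi;U)$ for every open $U\Subset\Omega$ and every $\phi\in BV$ with compact support in $U$. Formally, it solves the $1$-Laplace system
\[
\dv\Big(\frac{Du}{|Du|}\Big)=\lambda(u-f).
\]

This system has no diffusion in the direction of $Du$, so one cannot expect $u$ to be more regular than $f$. The basic question is whether it can be less regular, that is, whether denoising can sharpen a gradual transition. We show that this never happens in the H\"older scale.

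\begin{thm}\label{main}
Let $\beta\in(0,1)$ and let $u$ be a local minimizer of \eqref{rof}. If $f\in C^{0,\beta}(B_R;\R^N)$ for a disc $B_R\Subset\Omega$, then $u\in C^{0,\beta}(B_{R/2};\R^N)$ and
\begin{equation}\label{main-est}
[u]_{\beta,B_{R/2}}\le C\Big([f]_{\beta,B_R}+\frac1{\lambda R^{1+\beta}}\Big),
\end{equation}
where $C$ depends only on $\beta$.
\end{thm}

Here $[\,\cdot\,]_{\beta,U}$ is the H\"older seminorm on $U$. No norm of $u$ appears on the right of \eqref{main-est}, and $f$ may be discontinuous or unbounded outside $B_R$. On the usual domain of an image the estimate is global.

\begin{cor}\label{global}
Let $\Omega$ be a rectangle, $\beta\in(0,1)$ and $f\in C^{0,\beta}(\overline\Omega;\R^N)$. Then the minimizer $u$ of $\mathcal E(\cdot\,;\Omega)$ belongs to $C^{0,\beta}(\overline\Omega;\R^N)$, and
\[
[u]_{\beta,\Omega}\le C(\beta)\,[f]_{\beta,\Omega}\qquad\text{for every }\lambda>0 .
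\]
The same bound holds for local minimizers on $\R^2$.
\end{cor}

The exponent is optimal. Indeed, for a unit vector $e$ and $f(x)=\operatorname{sgn}(x_1)|x_1|^\beta e$, the map $u=f$ is a local minimizer, because $|Du|=e\cdot\partial_1u$.

\subsection{Relation to earlier work}
The scalar theory is well developed. Caselles, Chambolle and Novaga proved that no new jumps appear \cite{CCN07}, and that H\"older continuity is inherited with the same exponent in dimensions up to seven \cite{CCN11}. Mercier \cite{Mer} obtained continuity results in every dimension. These works use the coarea formula to split the problem into prescribed curvature problems for the level sets, which are then compared with each other. Neither step is available when $N>1$.

For vector-valued maps, local estimates on one-dimensional domains are proved in \cite{GL,GrL}. Chambolle and {\L}asica \cite{CL}, building on Valkonen \cite{Val}, showed that no new jumps are created in any dimension. They note that their method does not seem to reach the continuity results of \cite{CCN11,Mer}. At the other end of the scale, Lipschitz regularity is accessible by the Bernstein technique. It was obtained by Porretta \cite{Por} for $N=1$, and by Cabezas-Rivas, Moll and Pallard\'o-Juli\`a \cite{CMP} for maps from surfaces into non-positively curved manifolds, including $\R^N$; see \cite{GLM} for the gradient flow. That technique differentiates $f$. Direct interpolation between the Lipschitz bound and the $L^2$-contractivity of $f\mapsto u$ gives only the exponent $2\beta-1$, and nothing for $\beta\le1/2$.

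The paper \cite{CMP} is the starting point of the present one. For Euclidean targets, Theorem \ref{main} covers all H\"older exponents below its Lipschitz result. To our knowledge, preservation of the exponent was not known for any $\beta\in(0,1)$ when $N>1$. Our proof uses that the domain is planar and that the target is a linear space. Higher-dimensional domains and curved targets are left open.

\subsection{A geometric picture of the difficulty}
Heuristically, a transition of height $b$ and width $h$ feels the fidelity term only over a length $\sqrt{h/(\lambda b)}$ along the edge, which is much larger than $h$. A disc of that radius may contain many other edges. If one smooths $f$ on the whole disc and compares the two minimizers in energy, the other edges dominate the error and part of the exponent is lost. In the scalar case a single edge is isolated by truncating the values of $u$. For systems, a cut-off in the target produces an error involving the second singular value of $Du$, and the fidelity term is too weak to absorb it.

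\subsection{Strategy for the proof of H\"older regularity}
We rescale around a pair of points that nearly attains the H\"older seminorm, as in the scaling approach to Schauder estimates \cite{Sim}. We then mollify the fidelity term in $x$, at a scale that shrinks with the distance from the value of $u$ at that place. The minimizer $v$ of the modified problem is close to $u$ in energy.

Suppose that $v$ obeys a H\"older bound comparable to that of $u$. Then the set where $|Dv|$ exceeds its large-scale average is narrow, and it supports a Hardy inequality. This is in the spirit of the maximum principle in narrow domains \cite{BNV}. Applied to the $2\times2$ minors of $Dv$, the inequality absorbs the error caused by the cut-off in the target. The Bernstein technique then shows that $Dv$ is small on most level curves of each component $e\cdot v$.

To transfer this to $u$, we observe that the planar maps $(e\cdot u,e\cdot v)$ have small Jacobian. Hence a discrepancy between $u$ and $v$ persists along level curves. Changing $e$ repeatedly, we follow it to arbitrarily large values of $u$ or $v$, which is impossible.

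Thus, if the seminorm of $u$ is large compared with the data, that of $v$ must be much larger still. Iterating this statement contradicts the Lipschitz estimate for smooth data.

\subsection{Structure of the paper}
Section \ref{sec:not} collects basic facts about a regularized problem. The comparison problem is constructed in Section \ref{sec:comp}, where we also state the key step, Proposition \ref{key}. Its proof occupies Sections \ref{sec:grad} and \ref{sec:curves}. The main results are deduced in Section \ref{sec:hol}.

\section{Notation, conventions and background material}\label{sec:not}

\subsection{Notation}
We work on a torus $\T=\R^2/(a_1\mathbb Z\times a_2\mathbb Z)$ and identify maps on $\T$ with periodic maps. All discs $B_s(x)$ are assumed to embed in $\T$, and $B_s=B_s(0)$. Integrals without a domain are over $\T$. We fix $\beta\in(0,1)$ and a radial mollifier $\varrho\in C_c^\infty(B_1)$, and put $\varrho_s=s^{-2}\varrho(\cdot/s)$.

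For a map $z$ and a unit vector $e\in\R^N$ we write $z^e=e\cdot z$. We set $\br y=(1+|y|^2)^{1/2}$, and $\xi\wedge\xi'=\det(\xi,\xi')$ for planar vectors. The outer Lebesgue measure of a subset $E$ of $\R$ or $\R^2$ is $|E|$. Hessians in the variable $y\in\R^N$ are measured in the operator norm, and all other matrices in the Frobenius norm. No constant below depends on $N$ or on $\T$.

\subsection{Fidelity potentials and the regularized system}
We need a class of fidelity terms that is stable under our modification. For a smooth $\Psi:\T\times\R^N\to\R$ set
\begin{gather*}
\omega(\Psi):=\sup|\nabla_y^2\Psi-I|,\qquad \Lip\Psi:=\sup|D_x\nabla_y\Psi|,\\
[\Psi]_{\beta,U}:=\sup_{y}\,[\nabla_y\Psi(\cdot,y)]_{\beta,U}.
\end{gather*}
We call $\Psi$ \emph{admissible} if $\omega(\Psi)\le1/2$ and $\Lip\Psi<\infty$. The model case is $\frac12|y-f(x)|^2$ with $f$ smooth. For $\eps\ge0$ let
\[
\mathcal E^\eps_\Psi(z):=\int\sqrt{\eps^2+|Dz|^2}+\lambda\int\Psi(x,z)\,dx,\qquad z\in BV(\T;\R^N).
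\]
This functional has a unique minimizer. When $\eps=0$ we call it \emph{the minimizer associated with $\Psi$}. For $\eps>0$ and smooth $z$ we write
\[
q_z:=\sqrt{\eps^2+|Dz|^2},\qquad A_z:=\frac{Dz}{q_z},\qquad \bA_z:=\frac{(\eps,Dz)}{q_z},\qquad H_z:=\dv A_z .
\]
Thus $|\bA_z|=1$, and the Euler--Lagrange system is
\begin{equation}\label{EL}
H_z=\lambda\nabla_y\Psi(x,z).
\end{equation}
Differentiating it gives
\begin{equation}\label{source}
Dz:DH_z\ge\lambda\Big(\tfrac12|Dz|^2-|D_x\nabla_y\Psi(x,z)|\,|Dz|\Big).
\end{equation}

The next lemma is the periodic version of the Lipschitz estimate in \cite{Por,CMP}.

\begin{lemma}\label{lip}
Let $\Psi$ be admissible. For $\eps>0$ the minimizer $z_\eps$ of $\mathcal E^\eps_\Psi$ is smooth, and $|Dz_\eps|\le2\Lip\Psi$. As $\eps\to0$, it converges in $C^{0,\beta}$ to the minimizer associated with $\Psi$.
\end{lemma}

\begin{proof}
Let $\theta$ be a smooth convex function on $[0,\infty)$ that vanishes on $[0,2\Lip\Psi+1]$ and has $\theta''=1$ near infinity. Replace the gradient integrand by
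\[
F(\xi)=\sqrt{\eps^2+|\xi|^2}+\theta(|\xi|)=:g(|\xi|^2),
\]
whose Hessian is bounded and uniformly positive. The corresponding minimizer $z\in H^1$ is smooth by the classical two-dimensional theory (see \cite{GM}): difference quotients and higher integrability give $z\in W^{2,s}\subset C^{1,1-2/s}$ for some $s>2$, and then Schauder estimates apply. Differentiation of its equation yields
\[
\dv\big(\mathcal A\nabla|Dz|^2\big)=\sum_j D^2F(Dz)[\partial_jDz,\partial_jDz]+\lambda\,Dz:D\big(\nabla_y\Psi(x,z)\big),
\]
where $\mathcal A=g'I+2g''Dz^TDz$ is positive definite. At a maximum of $|Dz|$ the left side is non-positive, so $\frac12|Dz|^2\le|Dz|\Lip\Psi$ there. Hence $|Dz|\le2\Lip\Psi$ everywhere. In particular $z$ solves \eqref{EL}, and $z=z_\eps$ by convexity.

The maps $z_\eps$ are uniformly Lipschitz and have bounded energy, so they are precompact in $C^{0,\beta}$. Every limit minimizes $\mathcal E^0_\Psi$, since $|\mathcal E^\eps_\Psi-\mathcal E^0_\Psi|\le\eps|\T|$.
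\end{proof}

\subsection{Maps with bounded $1$-tension}
Item (c) below uses the familiar combination of the isoperimetric inequality with the coarea formula (cf.\ \cite{Tal}).

\begin{lemma}\label{basic}
Let $z$ be smooth, $\eps>0$, and suppose that $|H_z|\le\mathsf h$ in a disc $B$.
\begin{enumerate}
\item[(a)] $\big|\fint_{B_s(x)}H_z\big|\le2/s$ for every disc $B_s(x)$.
\item[(b)] If $B_{5s/4}(x)\subset B$, $y\in\R^N$ and $T>0$, then, with $C$ absolute,
\[
\int_{B_s(x)\cap\{|z-y|\le T\}}q_z\le CT(s+\mathsf hs^2)+\pi\eps s^2 .
\]
\item[(c)] Let $U\subset B$ be measurable and $|e|=1$. The regular values $s$ of $z^e$ for which $\{z^e=s\}$ contains a closed curve lying in $U$ form a set of measure at most $\frac{\mathsf h}{4\pi}\int_Uq_z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (a) is the divergence theorem, since $|A_z|\le1$.

For (b), let $\Theta(\xi)=\xi/\sqrt{T^2+|\xi|^2}$. Then $|\Theta|\le1$, the matrix $D\Theta$ is positive, and $D\Theta\ge2^{-3/2}T^{-1}I$ for $|\xi|\le T$. Test $\dv A_z=H_z$ with $\eta\,\Theta(z-y)$, where $\eta$ is a cut-off between $B_s(x)$ and $B_{5s/4}(x)$. This bounds the integral of $|Dz|^2/q_z$ over the set in question by $CT(s+\mathsf hs^2)$. Finally, $q_z\le|Dz|^2/q_z+\eps$.

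For (c), let $\Gamma$ be such a curve, of length $L$. It encloses a region of area at most $L^2/4\pi$ inside $B$. The vector $\nabla z^e$ is normal to $\Gamma$ and does not vanish there, so the divergence theorem gives $\int_\Gamma|\nabla z^e|/q_z\le\mathsf hL^2/4\pi$. By Cauchy--Schwarz, $\mathsf h\int_\Gamma q_z/|\nabla z^e|\ge4\pi$. Integrate in $s$ and use the coarea formula.
\end{proof}

\section{A comparison problem localized in the target}\label{sec:comp}

\subsection{Setup of the modified functional}
Let $\ell\ge2$ and let $\Psi$ be admissible, with
\begin{equation}\label{small}
\Psi(\cdot,0)=0,\qquad[\Psi]_{\beta,B_{6\ell}}\le\delta .
\end{equation}
Choose $\psi\in C_c^\infty(B_{4\ell};[0,1])$ with $\psi=1$ on $B_{3\ell}$ and $|\nabla\psi|\le2/\ell$. Define
\begin{equation}\label{modif}
\begin{gathered}
\tau(y):=\frac1{\br y},\qquad\Psi^\sharp(\cdot,y):=\varrho_{\tau(y)}*\Psi(\cdot,y),\\
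\widetilde\Psi:=\Psi+\psi\,(\Psi^\sharp-\Psi).
\end{gathered}
\end{equation}

\begin{lemma}\label{mod}
There is an absolute constant $C_1\ge1$ such that:
\begin{enumerate}
\item[(a)] $\omega(\widetilde\Psi)\le\omega(\Psi)+C_1\delta$;
\item[(b)] $[\widetilde\Psi-\Psi]_{\beta,\R^2}\le C_1\delta$ and $\Lip\widetilde\Psi\le C_1\Lip\Psi$;
\item[(c)] $|D_x\nabla_y\widetilde\Psi(x,y)|\le C_1\delta\br y^{1-\beta}$ for $x\in B_{3\ell}$;
\item[(d)] every smooth map $z$ satisfies
\[
\Big|\int(\widetilde\Psi-\Psi)(x,z)\,dx\Big|\le C_1\delta\Big(\ell+\int_{B_{4\ell}}\br z^{-1-\beta}|Dz|\Big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{small}, $\Psi(\cdot,y)$ has H\"older seminorm at most $\delta|y|$ on $B_{6\ell}$, and Lipschitz constant at most $|y|\Lip\Psi$. For $j=1,2$ we have $|\nabla^j\tau|\le C\tau\br y^{-j}$. Moreover, $s^j\partial_s^j\varrho_s=\varrho^j_s$ is the rescaling of a fixed kernel $\varrho^j\in C_c^\infty(B_1)$ with zero mean.

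The matrix $\nabla_y^2\Psi^\sharp$ is the sum of $\varrho_\tau*\nabla_y^2\Psi$ and of terms in which some derivative falls on $\tau$. Each of the latter contains a kernel with zero mean and is bounded on $B_{5\ell}$ by $C\delta\tau^\beta\br y^{-1}$. This gives (a).

Next, for fixed $y$,
\[
\nabla_y\Psi^\sharp=\varrho_\tau*\nabla_y\Psi+\varrho^1_\tau*(\Psi\,\nabla\log\tau).
\]
Both functions being convolved have H\"older seminorm at most $\delta$ on $B_{6\ell}$ and Lipschitz constant at most $\Lip\Psi$. Differentiating the kernels gives $|D_x\nabla_y\Psi^\sharp|\le C\delta\tau^{\beta-1}$ on $B_{5\ell}$, which is (c). It also follows that $G:=\nabla_y(\Psi^\sharp-\Psi)(\cdot,y)$ satisfies
\[
|G|+[G]_{\beta,B_{5\ell}}\le C\delta,\qquad|G|+|D_xG|\le C\Lip\Psi\qquad\text{on }B_{5\ell}.
\]
Since $|\nabla\psi|\le1$, multiplication by $\psi$ yields (b).

Finally, since $\varrho$ is even, $\Psi^\sharp-\Psi=\dv_x\Sigma$ with
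\[
\Sigma(x,y)=\int_{B_1}\varrho(\xi)\,\xi\int_0^{\tau(y)}\big(\Psi(x+s\xi,y)-\Psi(x,y)\big)\,ds\,d\xi .
\]
On $B_{4\ell}$ we have $|\Sigma|\le\delta|y|\tau^{1+\beta}\le\delta$ and $|\nabla_y\Sigma|\le C\delta\tau^{1+\beta}$. By the chain rule and integration by parts,
\[
\int\psi\,(\dv_x\Sigma)(x,z)=-\int\nabla\psi\cdot\Sigma(x,z)-\int\psi\sum_i\nabla_y\Sigma_i(x,z)\cdot\partial_iz ,
\]
and (d) follows.
\end{proof}

\subsection{The key proposition}
In the following statement the pair of points under examination has been rescaled to distance one. The number $\rho$ is the length over which the fidelity term acts. It is essential that no upper bound on $\rho$ is imposed.

\begin{prop}\label{key}
Given $K\ge1$ and $\rho_0\in(0,1]$, there is $\Lambda=\Lambda(\beta,K,\rho_0)\ge2/\rho_0$ with the following property. Let
\[
\rho\ge\rho_0,\qquad\lambda=\rho^{-2},\qquad\ell=\Lambda\rho,\qquad\delta\le\Lambda^{-4}.
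\]
Let $\Psi$ and $\widetilde\Psi$ be as in \eqref{small}--\eqref{modif}, and assume that both are admissible. If their associated minimizers $u$ and $v$ satisfy
\begin{equation}\label{holder}
[u]_{\beta,B_{6\ell}}<K,\qquad[v]_{\beta,B_{6\ell}}<K
\end{equation}
and $u(0)=0$, then $|u|\le1/2$ on $\overline B_1$.
\end{prop}

Until the end of Section \ref{sec:curves} we work under these hypotheses. The letters $C$ and $c$ denote positive constants depending only on $\beta,K,\rho_0$, and never on $\Lambda$ or $\rho$. We put
\[
\vartheta:=\Lambda^{-2},\quad K_1:=5K+5,\quad k:=\frac1{32K_1},\quad\gamma:=1+\frac1\beta,\quad\kappa:=1-\frac\beta2 .
\]
By Lemma \ref{lip} we may replace $u$ and $v$ by the smooth minimizers of $\mathcal E^\eps_\Psi$ and $\mathcal E^\eps_{\widetilde\Psi}$. Here $0<\eps\le\min\{k/2,1/\rho\}$ is so small that \eqref{holder} holds and $|u(0)|\le1$. It then suffices to show that
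\begin{equation}\label{goal}
|u(x)-u(0)|\le\tfrac12\qquad\text{for }|x|\le1 .
\end{equation}
We write $w:=u-v$.

\subsection{Energy estimates}
\begin{lemma}\label{energy}
For $z\in\{u,v\}$ and $0<t\le1$,
\begin{gather}
|H_z|\le\frac C\rho\quad\text{in }B_{5\ell},\qquad\int_{B_{4\ell}}\br z^{-1-\beta}q_z\le C\Lambda^2\rho,\label{mass}\\
\int q_u|A_u-A_v|^2\le\frac{C\vartheta}\rho,\qquad\int|w|^2\le C\vartheta\rho,\label{close}\\
\int_{\overline B_\ell\cap\{|w|\ge t\}}q_z\le C\vartheta\rho\,t^{-\gamma}.\label{thin}
\end{gather}
\end{lemma}

\begin{proof}
Let $x\in B_{5\ell}$. By \eqref{EL}, \eqref{holder} and Lemma \ref{mod}(b), the oscillation of $H_z$ on $B_\rho(x)$ is at most $C\lambda\rho^\beta\le C/\rho$. Together with Lemma \ref{basic}(a), this gives the first bound in \eqref{mass}. Lemma \ref{basic}(b) now yields $\int_{B_{4\ell}\cap\{|z|\le T\}}q_z\le C\Lambda^2\rho\,T$ for $T\ge1$. Summing over dyadic $T$ gives the second bound.

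The Euler--Lagrange system for $v$ and the identity
\[
q_u-q_v-A_v:Dw=\tfrac12q_u|\bA_u-\bA_v|^2
\]
imply
\[
\frac12\int q_u|A_u-A_v|^2+\frac\lambda4\int|w|^2\le\mathcal E^\eps_{\widetilde\Psi}(u)-\mathcal E^\eps_{\widetilde\Psi}(v).
\]
Since $\mathcal E^\eps_\Psi(u)\le\mathcal E^\eps_\Psi(v)$, the right side is at most
\[
\lambda\int\big[(\widetilde\Psi-\Psi)(x,u)-(\widetilde\Psi-\Psi)(x,v)\big]\le C\lambda\delta\Lambda^2\rho\le C\vartheta/\rho,
\]
by Lemma \ref{mod}(d) and \eqref{mass}. This proves \eqref{close}.

Let $d=(t/4K)^{1/\beta}$. If $x\in\overline B_\ell$ and $|w(x)|\ge t$, then $|w|\ge t/2$ on $B_d(x)$. Lemma \ref{basic}(b) with $T=Kd^\beta$ gives $\fint_{B_d(x')}q_z\le Cd^{\beta-1}$ for $x'\in B_{2\ell}$. By Fubini's theorem, the left side of \eqref{thin} is therefore at most
\[
\int_{B_{2\ell}\cap\{|w|\ge t/2\}}\Big(\fint_{B_d(x')}q_z\Big)dx'\le Cd^{\beta-1}t^{-2}\int|w|^2\le C\vartheta\rho\,t^{-\gamma}.\qedhere
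\]
\end{proof}

\section{Gradient estimates for the comparison map}\label{sec:grad}

In this section $q,A,\bA,H$ refer to $v$.

\subsection{The Bochner identity and the defect from rank one}
Let $A_1,A_2\in\R^N$ be the columns of $A$, and set
\[
P:=I-A^TA\ge0,\qquad|\xi|_P^2:=P\xi\cdot\xi\quad(\xi\in\R^2).
\]
A direct computation gives
\[
\sum_j\partial_jv\cdot\partial_jA_i=(P\nabla q)_i,\qquad
\sum_{i,j}\partial_{ij}v\cdot\partial_jA_i=\frac{|D^2v|^2-|\nabla q|^2}q=q|\nabla\bA|^2 .
\]
Taking the divergence of the first identity, we obtain
\begin{equation}\label{bochner}
\dv(P\nabla q)=q|\nabla\bA|^2+Dv:DH .
\end{equation}
This is the scalar equation for the energy density that is typical of radial systems \cite{Uhl} and underlies \cite{Por,GLM,CMP}.

The cost of a cut-off in the target is measured by
\[
\Xi:=\Big(\frac\eps qA,\ \sqrt2\,A_1\wedge A_2\Big)\in\R^{N\times2}\times{\textstyle\bigwedge^2}\R^N .
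\]
It is a quadratic function of the unit vector $\bA$, and $|\nabla\Xi|\le C|\nabla\bA|$. Let $g_1\ge g_2\ge0$ be the eigenvalues of $A^TA$. Then $g_1+g_2=1-\eps^2/q^2$ and $g_1g_2=|A_1\wedge A_2|^2$, so that
\[
|\Xi|^2=g_1(1-g_1)+g_2(1-g_2)=\tr(PA^TA)\le2(1-g_1).
\]
As $1-g_1$ is the least eigenvalue of $P$, for $\xi\in\R^2$ and $|e|=1$ we get
\begin{equation}\label{algebra}
|\Xi|^2|\xi|^2\le2|\xi|_P^2,\qquad|\nabla v^e|_P\le q|\Xi|,\qquad|\nabla v^e\wedge\xi|\le q|\xi|_P .
\end{equation}
The last inequality follows from $|A\xi^\perp|^2=|A|^2|\xi|^2-|A\xi|^2\le|\xi|_P^2$.

\subsection{A Hardy inequality where the gradient is large}
\begin{lemma}\label{hardy}
If $\Lambda$ is large enough, then every vector-valued $V\in C^1_c(B_{2\ell})$ that vanishes on $\{q\le k\}$ satisfies
\[
\int q|V|^2\le C\int\frac{|\nabla V|^2+\lambda|V|^2}q .
\]
\end{lemma}

\begin{proof}
For $r\le\ell$, the map $\bar v=\varrho_r*v$ satisfies $|v-\bar v|\le Kr^\beta$ and $|D\bar v|\le Cr^{\beta-1}$ on $B_{2\ell}$. Since $\beta<1$, we can fix $r=r(\beta,K)$ so that the latter bound is at most $k/4$. We require $\Lambda\ge r/\rho_0$. On $B_{2\ell}\cap\{q\ge k\}$ we then have
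\[
A:D(v-\bar v)\ge q-\frac{\eps^2}q-\frac k4\ge\frac q2 .
\]
Integrating by parts and using \eqref{mass},
\[
\frac12\int q|V|^2\le-\int(v-\bar v)\cdot\big(|V|^2H+A\nabla|V|^2\big)\le C\int|V|\big(\sqrt\lambda\,|V|+|\nabla V|\big).
\]
The claim follows from the Cauchy--Schwarz inequality.
\end{proof}

\subsection{The Bernstein argument with a weight in the target}
Let $p=\lceil8/\beta\rceil$ and $m=1+\frac12(1-\beta)(p+1)$. Choose $\eta\in C_c^\infty(B_{2\ell};[0,1])$ with $\eta=1$ on $\overline B_\ell$ and $|\nabla\eta|\le2/\ell$. For a constant $S\ge1$ put
\[
\chi:=\eta^{p+1}\br{v/S}^{-m},\qquad Q:=(q-k)_+ ,
\]
and define
\begin{gather*}
\mathcal D:=\int\chi^2\big(Q^pq|\nabla\bA|^2+pQ^{p-1}|\nabla q|_P^2\big),\\
\mathcal F:=\lambda\int\chi^2Q^pq^2,\qquad\mathcal C:=\int Q^{p+1}|\nabla\chi|_P^2 .
\end{gather*}

\begin{lemma}\label{bernstein}
One can choose $S=S(\beta,K,\rho_0)$ so that $\mathcal D+\mathcal F+\mathcal C\le C\vartheta/\rho$.
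\end{lemma}

\begin{proof}
Until $S$ is fixed, the constants in this proof do not depend on it. On $\{\eta>0\}$ let $L:=\vartheta\eta^{-2}\br v^{1-\beta}$, and set
\[
\mathcal R:=\lambda\int\chi^2Q^pqL,\qquad\mathcal Y:=\int\chi^2Q^{p+1}q^2|\Xi|^2 .
\]
By \eqref{source} and Lemma \ref{mod}(c), we have $Dv:DH\ge\lambda(q^2/4-CLq)$ wherever $\chi Q>0$. Testing \eqref{bochner} with $\chi^2Q^p$ gives
\[
\mathcal D+\tfrac14\mathcal F\le C\mathcal R+2\int\chi Q^p|\nabla q|_P|\nabla\chi|_P\le C\mathcal R+\tfrac12\mathcal D+2\mathcal C .
\]
Hence
\begin{equation}\label{b1}
\mathcal D+\mathcal F\le C(\mathcal C+\mathcal R).
\end{equation}
We have $|\nabla_y\log\br{y/S}|\le1/S$ and $|\nabla\eta|^2\le4\lambda\vartheta$. The second inequality in \eqref{algebra} thus shows that $|\nabla\chi|_P^2\le C\chi^2(S^{-2}q^2|\Xi|^2+\lambda L)$, and so
\begin{equation}\label{b2}
\mathcal C\le CS^{-2}\mathcal Y+C\mathcal R .
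\end{equation}

Now apply Lemma \ref{hardy} to
\[
V=\chi\,q^{1/2}Q^{(p+1)/2}\,\Xi,
\]
for which $\int q|V|^2=\mathcal Y$. Since $Q\le q$, the first inequality in \eqref{algebra} gives
\begin{align*}
\frac{|\nabla V|^2}q&\le C\big(Q^{p+1}|\Xi|^2|\nabla\chi|^2+\chi^2Q^{p-1}|\Xi|^2|\nabla q|^2+\chi^2Q^{p+1}|\nabla\Xi|^2\big)\\
&\le C\big(Q^{p+1}|\nabla\chi|_P^2+\chi^2Q^{p-1}|\nabla q|_P^2+\chi^2Q^pq|\nabla\bA|^2\big).
\end{align*}
Also $|V|^2/q\le\chi^2Q^{p+1}\le k^{-1}\chi^2Q^pq^2$. Therefore
\begin{equation}\label{b3}
\mathcal Y\le C(\mathcal C+\mathcal D+\mathcal F).
\end{equation}
For $S$ large, \eqref{b1}--\eqref{b3} yield $\mathcal D+\mathcal F+\mathcal C\le C\mathcal R$. We fix such an $S$.

For any $\theta>0$ we have $Q^pL\le\theta Q^pq+\theta^{-p}L^{p+1}$. The choice of $m$ ensures that $\chi^2L^{p+1}\le C\vartheta^{p+1}\br v^{-2}$. By \eqref{mass},
\[
\mathcal R\le\theta\mathcal F+C\theta^{-p}\lambda\vartheta^{p+1}\Lambda^2\rho\le\theta\mathcal F+C\theta^{-p}\vartheta/\rho .
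\]
Taking $\theta$ small completes the proof.
\end{proof}

\subsection{Most level curves carry a small gradient}
For $T\ge1$ consider the compact set
\[
\mathcal B_T:=\big\{x\in\overline B_\ell:\ |v|\le T,\ q\ge2kT^\kappa\big\}.
\]

\begin{cor}\label{bad}
For every unit vector $e$ and every $T\ge1$, we have $|v^e(\mathcal B_T)|\le C\vartheta/T$.
\end{cor}

\begin{proof}
Let $\phi=\chi^2Q^{p+1/2}\in C^1_c(B_{2\ell})$. By \eqref{algebra}, Cauchy--Schwarz and Lemma \ref{bernstein},
\begin{gather*}
\int|\nabla v^e\wedge\nabla\phi|\le\int q|\nabla\phi|_P\le C(\rho^2\mathcal F)^{1/2}(\mathcal D+\mathcal C)^{1/2}\le C\vartheta,\\
\int\phi\,q\le k^{-1/2}\rho^2\mathcal F\le C\vartheta\rho .
\end{gather*}
Since $\kappa(p+\frac12)-2m=\frac\beta2(p+1)-\frac\kappa2-2\ge1$, we have $\phi\ge cT$ on $\mathcal B_T$.

By Sard's theorem it is enough to consider regular values $s\in v^e(\mathcal B_T)$. Take a component of $\{v^e=s\}$ that meets $\mathcal B_T$. If it also meets $\{\phi\le cT/2\}$, the variation of $\phi$ along it is at least $cT/2$. By the coarea formula, such values have measure at most $CT^{-1}\int|\nabla v^e\wedge\nabla\phi|$. Otherwise the component is a closed curve in $\{\phi>cT/2\}\subset B_{2\ell}$. By Lemma \ref{basic}(c) and \eqref{mass}, such values have measure at most $C(\rho T)^{-1}\int\phi\,q$. Both bounds are at most $C\vartheta/T$.
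\end{proof}

\section{Propagation along level curves}\label{sec:curves}

\subsection{An exit lemma}
Set $\mu:=\max\{|u|,|v|\}$. We show that if $u$ and $v$ differ on sufficiently many level curves, then the difference persists along one of them until $\mu$ reaches a prescribed value.

\begin{lemma}\label{exit}
There is $C_2=C_2(\beta,K,\rho_0)$ with the following property. Let $z\in\{u,v\}$, $|e|=1$, $T\ge1$, $t>0$ and $0<a\le\ell/2$. Let $X\subset\overline B_{\ell-a}$ be a set on which $|w^e|\ge2t$ and $\mu<T$. Assume that
\begin{equation}\label{many}
|z^e(X)|>C_2\,\vartheta\,\min\{t,1\}^{-\gamma}\Big(\frac\ell a+\frac{T^\kappa}t\Big).
\end{equation}
Then there is an arc of length at most $a$, starting in $X$ and ending at a point where $\mu=T$, along which $z^e$ is constant, $|w^e|\ge t$ and $\mu\le T$.
\end{lemma}

\begin{proof}
Put $t_*=\min\{t,1\}$ and $U=\{x\in\overline B_\ell:|w|\ge t_*,\ \mu\le T\}$. On $U\setminus\mathcal B_T$,
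\[
|\nabla u^e\wedge\nabla v^e|\le q_uq_v|A_u-A_v|\le2kT^\kappa q_u|A_u-A_v| .
\]
By \eqref{close}, \eqref{thin} and Cauchy--Schwarz, the integral of this Jacobian over $U\setminus\mathcal B_T$ is at most $C\vartheta T^\kappa t_*^{-\gamma}$; note that $\rho$ cancels. The image of $U\cap\mathcal B_T$ under $(u^e,v^e)$ lies in $[-T,T]\times v^e(\mathcal B_T)$, which has area at most $C\vartheta$ by Corollary \ref{bad}. The maps $(z^e,w^e)$ and $(u^e,v^e)$ differ by a linear transformation of determinant $\pm1$. Hence, by the area formula,
\begin{equation}\label{area}
|(z^e,w^e)(U)|\le C\vartheta\,T^\kappa t_*^{-\gamma}.
\end{equation}

For each regular value $s\in z^e(X)$, follow the curve $\{z^e=s\}$ from a point of $X$ until the first of these events occurs:
\begin{enumerate}
\item[(i)] the curve closes up;
\item[(ii)] its length reaches $a$;
\item[(iii)] $|w^e|$ reaches $t$;
\item[(iv)] $\mu$ reaches $T$.
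\end{enumerate}
Up to that moment the curve stays in $U$.

By Lemma \ref{basic}(c), \eqref{mass} and \eqref{thin}, the values of type (i) have measure at most $C\vartheta t_*^{-\gamma}$. By the coarea formula, those of type (ii) have measure at most $a^{-1}\int_Uq_z\le C\vartheta t_*^{-\gamma}\rho/a$. For a value $s$ of type (iii), the section of $(z^e,w^e)(U)$ over $s$ contains an interval of length $t$. By \eqref{area}, these values have measure at most $C\vartheta t_*^{-\gamma}T^\kappa/t$.

Since $\rho\le\ell$, for $C_2$ large these three sets and the critical values cannot exhaust $z^e(X)$. So (iv) occurs for some $s$.
\end{proof}

\subsection{Proof of Proposition \ref{key}}
Suppose that \eqref{goal} fails at a point $x_1\in\overline B_1$. Let $I$ be the segment from $0$ to $x_1$, and let $e_0$ be the direction of $u(x_1)-u(0)$. Define
\[
T_0:=\begin{cases}K_1&\text{if }|v(0)|\le4K+4,\\ 2|v(0)|&\text{otherwise},\end{cases}
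\]
so that $\mu\le T_0$ on $I$. With $M:=4^{(\gamma+1)/(1-\kappa)}\ge4$, put
\[
T_n:=M^nT_0,\qquad t_n:=4^{-n}/8,\qquad a_n:=2^{-n-1}\ell .
\]
We claim that, if $\Lambda$ is large enough, the following holds for every $n\ge1$.

\medskip\noindent
$(\mathrm P_n)$ \emph{There are an arc $\Gamma_n\subset\overline B_{\ell-a_n}$, a map $z\in\{u,v\}$ and a unit vector $e$ such that $z^e$ is constant, $|w^e|\ge t_n$ and $\mu\le T_n$ along $\Gamma_n$. Moreover, $\mu\le T_{n-1}$ at the initial point and $\mu=T_n$ at the final point.}

\medskip\noindent
Since $\mu$ is bounded, this is a contradiction, and the proposition follows.

\smallskip
\emph{Step 1. The first arc when $|v(0)|\le4K+4$.} Take $e=e_0$. On $I\setminus\mathcal B_{K_1}$ we have $|\nabla v^e|\le2kK_1=1/16$. By Corollary \ref{bad}, the interval $v^e(I)$ has length at most $1/16+C\vartheta\le1/8$. The interval $u^e(I)$ has length at least $1/2$. Hence the set
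\[
X=\big\{x\in I:\ |u^e(x)-v^e(0)|\ge3/16\big\}
\]
satisfies $|u^e(X)|\ge1/8$, and $|w^e|\ge1/16=2t_1$ on it. We apply Lemma \ref{exit} with $z=u$, $t=t_1$, $T=T_1$ and $a=a_1$. The right side of \eqref{many} is at most $C\vartheta$, so the lemma applies for large $\Lambda$. As $I\subset\overline B_{\ell/2}$, it gives $(\mathrm P_1)$.

\smallskip
\emph{Step 2. The first arc when $|v(0)|>4K+4$.} Choose a unit vector $e$ with $|e\cdot e_0|\ge1/\sqrt2$ and $|v^e(0)|\ge|v(0)|/\sqrt2$, by bisecting the smaller angle between the two lines involved. Then $|u^e(I)|\ge1/4$, and on $I$
\[
|w^e|\ge\frac{|v(0)|}{\sqrt2}-2K-1\ge\frac{|v(0)|}8=\frac{T_0}{16}.
\]
Apply Lemma \ref{exit} with $z=u$, $X=I$, $t=T_0/32\ge t_1$, $T=T_1$ and $a=a_1$. Since $T^\kappa/t\le C$, the right side of \eqref{many} is again at most $C\vartheta$, and $(\mathrm P_1)$ follows.

\smallskip
\emph{Step 3. Change of direction.} Assume $(\mathrm P_n)$. We shall find $X\subset\Gamma_n$, $\tilde z\in\{u,v\}$ and a unit vector $\tilde e$ such that
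\begin{equation}\label{turn}
|w^{\tilde e}|\ge t_n/2=2t_{n+1}\quad\text{on }X,\qquad|\tilde z^{\tilde e}(X)|\ge T_n/12 .
\end{equation}

Suppose first that $|z|\ge T_n/2$ somewhere on $\Gamma_n$. As $T_{n-1}\le T_n/4$, there are two points of $\Gamma_n$ at which the values of $z$ differ by at least $T_n/4$. The direction $e'$ of this difference is orthogonal to $e$, because $z^e$ is constant. Let $e_\pm=(e\pm e')/\sqrt2$. Since $w^{e_+}+w^{e_-}=\sqrt2\,w^e$, the sets
\[
X_\pm=\Gamma_n\cap\{|w^{e_\pm}|\ge t_n/2\}
\]
cover $\Gamma_n$. For one of the signs we therefore have $|z^{e'}(X_\pm)|\ge T_n/8$. On $\Gamma_n$ the function $z^{e_\pm}$ equals $\pm z^{e'}/\sqrt2$ up to an additive constant. So \eqref{turn} holds with $X=X_\pm$, $\tilde z=z$ and $\tilde e=e_\pm$.

Suppose instead that $|z|<T_n/2$ on $\Gamma_n$. Let $\tilde z$ be the other one of the maps $u,v$. It has modulus $T_n$ at the final point, and we let $\tilde e$ be its direction there. Along $\Gamma_n$ the function $\tilde z^{\tilde e}$ takes every value in $[3T_n/4,T_n]$. On $X=\Gamma_n\cap\{\tilde z^{\tilde e}\ge3T_n/4\}$ we have $|w^{\tilde e}|\ge T_n/4$, so \eqref{turn} holds again.

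\smallskip
\emph{Step 4. The next arc.} Apply Lemma \ref{exit} to $X,\tilde z,\tilde e$, with $t=t_{n+1}$, $T=T_{n+1}$ and $a=a_{n+1}$. By the choice of $M$, we have $T_n^{1-\kappa}\ge4^{n(\gamma+1)}$. Thus the right side of \eqref{many} is at most
\[
C\vartheta\,4^{n(\gamma+1)}T_n^\kappa\le C\vartheta\,T_n ,
\]
with $C$ independent of $n$. For large $\Lambda$ this is less than $T_n/12$ for every $n$. The resulting arc lies in $\overline B_{\ell-a_n+a_{n+1}}=\overline B_{\ell-a_{n+1}}$ and satisfies $(\mathrm P_{n+1})$.

All the conditions imposed on $\Lambda$ involve only $\beta$, $K$ and $\rho_0$. \qed

\section{H\"older regularity}\label{sec:hol}

\subsection{The a priori estimate}
Fix a disc $B_R$ in $\T$ and any $\lambda>0$. With $\zeta(x)=R-|x|$, define
\begin{align*}
\mathcal K(z)&:=\sup\Big\{\zeta(x)^{1+\beta}\,\frac{|z(x)-z(x')|}{|x-x'|^\beta}:\ x\in B_R,\ 0<|x-x'|\le\frac{\zeta(x)}2\Big\},\\
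\mathcal N(\Psi)&:=R^{1+\beta}[\Psi]_{\beta,B_R}+\frac1\lambda .
\end{align*}
By Lemma \ref{lip}, the minimizer $u$ associated with an admissible $\Psi$ satisfies
\begin{equation}\label{crude}
\mathcal K(u)\le2R^2\Lip\Psi .
\end{equation}
Let $C_3:=1+C_1$.

\begin{lemma}\label{growth}
There is $\nu_*=\nu_*(\beta)>0$ with the following property. Let $\Psi$ be admissible with associated minimizer $u$, and suppose that
\[
\nu:=\frac{\mathcal N(\Psi)}{\mathcal K(u)}\le\nu_*,\qquad\omega(\Psi)+2C_1\nu\le\frac12 .
\]
Then there is an admissible $\Psi'$, with associated minimizer $u'$, such that
\begin{gather*}
\omega(\Psi')\le\omega(\Psi)+2C_1\nu,\qquad\mathcal N(\Psi')\le C_3\,\mathcal N(\Psi),\qquad\Lip\Psi'\le C_3\Lip\Psi,\\
\mathcal K(u')\ge2C_3\,\mathcal K(u).
\end{gather*}
\end{lemma}

\begin{proof}
Choose a pair $x_0,x_1$ in the definition of $\mathcal K(u)$ such that, with $\zeta_0=\zeta(x_0)$, $h=|x_1-x_0|\le\zeta_0/2$ and $b=|u(x_1)-u(x_0)|$,
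\begin{equation}\label{pair}
b\ge\tfrac12\,\mathcal K(u)\,\zeta_0^{-1-\beta}h^\beta .
\end{equation}
Set
\[
\delta:=h^\beta b^{-1}[\Psi]_{\beta,B_R},\qquad\rho:=(\lambda bh)^{-1/2}.
\]
Then \eqref{pair} gives
\begin{equation}\label{scales}
\delta\le2\nu,\qquad(h\rho)^2=\frac h{\lambda b}\le\frac{2\zeta_0^2}{\lambda\mathcal K(u)}\le2\nu\zeta_0^2 .
\end{equation}

\emph{Step 1. A lower bound for $\rho$.} Assume $\nu_*\le1/16$, so that $\delta\le1/8$. Let $G(x)=\nabla_y\Psi(x,u(x))$, $i\in\{0,1\}$ and $s\le h/2$. Lemmas \ref{lip} and \ref{basic}(a) give $|\fint_{B_s(x_i)}G|\le2/(\lambda s)$. Since $\zeta(x_i)\ge\zeta_0/2$, by \eqref{pair} we have $|u-u(x_i)|\le8b(s/h)^\beta$ on $B_s(x_i)$. Hence $|G-G(x_i)|\le17b(s/h)^\beta$ there. By the uniform convexity of $\Psi$,
\[
\frac b2\le|G(x_0)|+|G(x_1)|+\delta b\le\frac4{\lambda s}+34b\Big(\frac sh\Big)^\beta+\frac b8 .
\]
Choosing $(s/h)^\beta=1/272$, we find $\lambda bh\le16\cdot272^{1/\beta}$. Thus $\rho\ge\rho_0$ for some $\rho_0=\rho_0(\beta)\in(0,1]$.

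\emph{Step 2. Rescaling.} Let $\Lambda$ be given by Proposition \ref{key} for this $\rho_0$ and for $K=8C_3+1$. Put $\ell=\Lambda\rho$ and
\[
\nu_*:=\min\big\{1/16,\ \Lambda^{-4}/2,\ (60\Lambda)^{-2}\big\}.
\]
By \eqref{scales}, $\delta\le\Lambda^{-4}$ and $6\ell h\le\zeta_0/5$. Write $y_0=u(x_0)$. On the rescaled torus define, for any map $z$,
\[
\hat z(x)=\frac{z(x_0+hx)-y_0}b,\qquad
\hat\Psi(x,y)=\frac{\Psi(x_0+hx,y_0+by)-\Psi(x_0+hx,y_0)}{b^2}.
\]
Then $\hat u$ is the minimizer associated with $\hat\Psi$ for the parameter $\lambda bh=\rho^{-2}$. Moreover, $\omega(\hat\Psi)=\omega(\Psi)$, and $\hat\Psi$ satisfies \eqref{small}. On $B_{\zeta_0/5}(x_0)$ we have $\zeta\ge4\zeta_0/5$, so any two points of this disc are allowed in the definition of $\mathcal K$. With \eqref{pair}, this shows that
\begin{equation}\label{transfer}
[\hat z]_{\beta,B_{6\ell}}\le4\,\mathcal K(z)/\mathcal K(u)\qquad\text{for every }z .
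\end{equation}

\emph{Step 3. Comparison.} Apply the modification \eqref{modif} to $\hat\Psi$ and undo the scaling. Call the result $\Psi'$. The three bounds on $\Psi'$, and its admissibility, follow from Lemma \ref{mod}(a),(b) and the definition of $\delta$.

If $\mathcal K(u')<2C_3\mathcal K(u)$, then $\hat u$ and $\hat u'$ satisfy \eqref{holder}, by \eqref{transfer}. Proposition \ref{key} then gives $|\hat u|\le1/2$ on $\overline B_1$. This is impossible, because $|\hat u|=1$ at $(x_1-x_0)/h$.
\end{proof}

\begin{prop}\label{torus}
Let $f\in L^2(\T;\R^N)\cap C^{0,\beta}(B_R;\R^N)$. Then the minimizer $u$ of $\mathcal E(\cdot\,;\T)$ satisfies \eqref{main-est}.
\end{prop}

\begin{proof}
Suppose first that $f$ is smooth, and let $\Psi_0=\frac12|y-f(x)|^2$, so that $\omega(\Psi_0)=0$. Put $\nu_0=\min\{\nu_*,1/(8C_1)\}$. We claim that $\mathcal K(u)\le\mathcal N(\Psi_0)/\nu_0$.

If not, we apply Lemma \ref{growth} repeatedly and obtain potentials $\Psi_j$ with minimizers $u_j$. The ratio $\mathcal N(\Psi_j)/\mathcal K(u_j)$ is at most $2^{-j}\nu_0$. The increments of $\omega$ therefore add up to at most $4C_1\nu_0\le1/2$, so the lemma applies at every step. By \eqref{crude},
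\[
(2C_3)^j\,\mathcal K(u)\le\mathcal K(u_j)\le2R^2C_3^{\,j}\Lip\Psi_0\qquad\text{for all }j,
\]
which is absurd. This proves the claim.

Use the claim with $3R/4$ in place of $R$, and divide any segment in $B_{R/2}$ into eight equal parts. This yields \eqref{main-est}, with $[f]_{\beta,B_{3R/4}}$ on the right. For general $f$, apply this estimate to $\varrho_s*f$ with $s<R/4$ and let $s\to0$. The minimizers converge in $L^2$, because $f\mapsto u$ is the proximal map of a convex functional.
\end{proof}

\subsection{Regularity for the original problem}
\begin{proof}[Proof of Theorem \ref{main}]
Take $R'>R$ with $B_{R'}\Subset\Omega$, and regard $\bar u=u\mathbf 1_{B_{R'}}$ as a $BV$ map on a large torus $\T$. For $j\in\mathbb N$ let $u_j$ minimize
\[
\int_\T|Dz|+\frac\lambda2\int_{B_R}|z-f|^2+\frac j2\int_{\T\setminus B_R}|z-\bar u|^2 .
\]
Define $f_j\in L^2(\T;\R^N)$ by $f_j=f$ in $B_R$ and $f_j=u_j-\frac j\lambda(u_j-\bar u)$ outside. The optimality condition for $u_j$ says that $\lambda(f_j-u_j)$ is a subgradient of the total variation at $u_j$. Hence $u_j$ is the ROF minimizer on $\T$ with datum $f_j$. By Proposition \ref{torus}, it satisfies \eqref{main-est}.

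Comparison with $\bar u$ shows that $u_j$ is bounded in $BV$ and converges to $\bar u$ in $L^2(\T\setminus B_R)$. A subsequence thus converges in $L^1$ to a map $u_\infty$ that equals $\bar u$ outside $B_R$. By lower semicontinuity, $\mathcal E(u_\infty;B_{R'})\le\mathcal E(u;B_{R'})$. The local minimality of $u$ and strict convexity force $u_\infty=u$ in $B_{R'}$. Finally, \eqref{main-est} passes to the limit.
\end{proof}

\begin{proof}[Proof of Corollary \ref{global}]
On $\R^2$ it suffices to let $R\to\infty$ in \eqref{main-est}.

For a rectangle, extend $f$ to a periodic map by even reflections across the sides. This does not increase its H\"older seminorm. By uniqueness, the minimizer on the resulting torus has the same reflection symmetries. Its restriction to $\Omega$ is therefore the minimizer of $\mathcal E(\cdot\,;\Omega)$. Again by uniqueness, the same periodic map is the minimizer on each torus whose periods are multiples of the original ones. Proposition \ref{torus} then applies on arbitrarily large discs, and we let $R\to\infty$.
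\end{proof}

\end{document}
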